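\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\mathsf{supp}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\title[The Lucchesi-Younger theorem without metric rays]{The Lucchesi-Younger theorem for infinite digraphs without metric rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuer conjectured that every weakly connected digraph has a family of disjoint finite dicuts from which one can pick one edge each so as to meet all finite dicuts. We prove this for the digraphs that have no metric ray, in particular for all digraphs of finite diameter.
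\end{abstract}
\maketitle

\section{Introduction}
A dicut of a digraph is a non-empty cut whose edges all point to the same side, and a dibond is a minimal dicut. The following is one of the basic minimax theorems about digraphs.

\begin{theorem}[Lucchesi and Younger, \cite{LY}]\label{thm: LY}
In a finite weakly connected digraph, the maximal number of disjoint dicuts equals the minimal size of an edge set that meets every dicut.
\end{theorem}

\noindent In an infinite digraph an equality of cardinals carries little information. As in the infinite version of Menger's theorem \cite{AB}, one asks for complementary slackness instead. This fails if infinite dicuts are taken into account \cite{GH}, which leads to the following notion. An \emph{optimal pair} consists of a set $\cB$ of disjoint finite dicuts and a set $F\subseteq\bigcup\cB$ that meets every finite dicut and has exactly one edge in each member of $\cB$.

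\begin{conjecture}[{Heuer, see \cite{GH}}]\label{conj: LY}
Every weakly connected digraph admits an optimal pair.
\end{conjecture}

Gollin and Heuer \cite{GH} reduced Conjecture \ref{conj: LY} to countable digraphs. They verified it when the number of disjoint finite dicuts is bounded, when every edge is in only finitely many finite dibonds, when there is no infinite dibond, and when the underlying graph is rayless. To our knowledge these are the only known cases. They are obtained from the finite theorem by compactness.

The limits of that method are visible already in diameter four. Take vertices $r,x_n,z_n$ and edges $rx_n,\ x_{n+1}x_n,\ z_nx_n,\ z_nx_{n+1}$ for $n\geq1$, and let $X_k:=\{x_1,\dots,x_k,z_1,\dots,z_{k-1}\}$. Among the dicuts with a side in $X_k$ there is a unique largest disjoint family, and it contains the cut of $X_k$. These cuts converge to the infinite dicut $\{rx_n:\ n\geq 1\}$. Here the infinite dicut can be thrown away. In general, throwing away such dicuts makes room for new augmentations, whose limits may be infinite again. For arbitrary hypergraphs the analogous optimal matchings need not exist, even if the edge sizes are bounded \cite{HR}.

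A ray of the underlying graph is \emph{metric} if it has only finitely many vertices in each ball (see Kr\"on \cite{Kron}). Rayless digraphs and digraphs of finite diameter have no metric ray. We prove the following.

\begin{theorem}\label{t: intromain}
Every weakly connected digraph without a metric ray admits an optimal pair.
\end{theorem}

Our full result, Theorem \ref{t: main}, allows metric rays as long as the dibonds through each fixed edge stay away from them. It also contains the case where every edge is in finitely many finite dibonds. We do not settle Conjecture \ref{conj: LY} itself: it remains open, for example, for locally finite digraphs. Nor do we obtain nested dicuts, which Gollin and Heuer do in their cases.

Our use of a directed set is in the spirit of Jo\'o's work \cite{Joo} on finite matchability in matroid intersection. He orders the finite partial solutions so that augmenting means moving upwards, takes a maximal directed set, and shows that the part of a solution reachable from a given element is eventually left alone by all further augmentations. We work with integer potentials, which encode families of dicuts as in Frank's proof of Theorem \ref{thm: LY} (see \cite{Frank}). The counterpart of Jo\'o's stabilization is Lemma \ref{lem: freeze}, and it is what keeps the dicuts finite in the limit. We also use uncrossing in the manner of Lov\'asz \cite{Lov} and the lattice arguments of Topkis \cite{Top}.

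Section \ref{sec: prelim} fixes the notation and collects some simple facts. The proof is in Section \ref{sec: main}. In Subsection \ref{subsec: red} we reduce the theorem to digraphs with at most one vertex of infinite degree. In Subsection \ref{subsec: pot} we pass to potentials and reduce further to a single extension step (Lemma \ref{lem: step}). This step is carried out in Subsection \ref{subsec: directed} by means of a directed set.

\section{Notation and preliminaries}\label{sec: prelim}
Throughout, $D=(V,E)$ is a weakly connected digraph, and parallel edges are allowed. Paths, components and distances refer to the underlying graph. For $X\subseteq V$, we write $\boldsymbol{\delta(X)}$ for the set of edges with exactly one end in $X$, $\boldsymbol{E[X]}$ for the set of those with both ends in $X$, $\boldsymbol{N(X)}$ for the set of neighbours of $X$, and $\boldsymbol{\chi_X}$ for the characteristic function of $X$. From now on, \emph{all dicuts and dibonds are finite}. Every dicut is a disjoint union of dibonds. For $J\subseteq E$, we obtain $\boldsymbol{D.J}$ by contracting the edges outside $J$ and deleting loops. Its dicuts are the dicuts of $D$ contained in $J$.

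A \emph{packing in} $J$ is a set of disjoint dicuts contained in $J$. It is \emph{optimal in} $J$ if no finite part of it can be exchanged for a larger finite set of dicuts so as to give a packing in $J$. The members of an optimal packing are dibonds. We call $J$ \emph{solvable} if there is an optimal packing in it. For a finite $K\subseteq E$, let $\boldsymbol{\nu(K)}$ be the largest size of a packing in $K$. Given a packing $\cB$, let $\boldsymbol{\cB[K]}$ consist of its members inside $K$, and call $K$ \emph{$\cB$-closed} if all other members avoid $K$. If $\cB$ is optimal in $J$, then $|\cB[K]|=\nu(K)$ for every finite $\cB$-closed $K\subseteq J$. Conversely, $\cB$ is optimal if every finite subset of $J$ lies in a finite $\cB$-closed $K\subseteq J$ with this equality.

The next two lemmas are compactness arguments of the kind used in \cite{GH}.

\begin{lemma}\label{lem: pair}
If $E$ is solvable, then $D$ admits an optimal pair.
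\end{lemma}
\begin{proof}
Let $\cB$ be optimal in $E$. For a finite $\cB$-closed $K$, Theorem \ref{thm: LY} applied to $D.K$ gives a set of $|\cB[K]|$ edges that meets every dicut in $K$. It must consist of one edge from each member of $\cB[K]$. Thus any finitely many dicuts can be met by choosing one edge from each member of $\cB$. By the compactness of $\prod_{B\in\cB}B$, all dicuts can be met at once.
\end{proof}

\begin{lemma}\label{lem: locfin}
If $J$ is countable and each edge is in only finitely many dibonds contained in $J$, then $J$ is solvable.
\end{lemma}
\begin{proof}
Exhaust $J$ by finite sets and take a largest packing of dibonds in each. Along a subsequence, the membership of every dibond stabilizes. Suppose that the limit packing can be improved by an exchange. We may assume that the new members are dibonds. They meet only finitely many dibonds in $J$, so the same exchange improves a late term of the subsequence, which is impossible.
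\end{proof}

\begin{fact}[Thomassen and Woess, \cite{TW}]\label{fact: TW}
In a connected graph, each edge is in only finitely many bonds of any given finite size.
\end{fact}

\begin{observation}\label{obs: ray}
Let $W_1\supseteq W_2\supseteq\cdots$ be non-empty connected vertex sets with $\dist(v,W_n)\to\infty$ for some vertex $v$. Then $W_1$ contains a metric ray.
\end{observation}
\begin{proof}
Pick $w_n\in W_n$ and join $w_n$ to $w_{n+1}$ inside $W_n$. The resulting walk visits each ball only finitely often, so it contains a metric ray.
\end{proof}

Identifying vertices does not increase distances. Hence, if a quotient of $D$ has a metric ray whose vertices arise from connected subsets of a set $C$, then $C$ contains a metric ray of $D$: apply Observation \ref{obs: ray} to the preimages of the tails. We say that \emph{metric rays lift}.

\section{The main result}\label{sec: main}
We call $C\subseteq V$ \emph{shallow} if $\delta(C)$ is finite and $C$ contains no metric ray of $D$.

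\begin{theorem}\label{t: main}
Suppose that for every $e\in E$ there is a shallow set $C$ such that the union of the dibonds containing $e$ has only finitely many edges outside $E[C]$. Then $D$ admits an optimal pair.
\end{theorem}

\noindent The choice $C=V$ gives Theorem \ref{t: intromain}. The choice $C=\emptyset$ gives the case where each edge is in finitely many dibonds.

\subsection{Reductions via finite cores}\label{subsec: red}
We first show that a solved part behind a finite cut can be replaced by a finite piece of it.

\begin{lemma}\label{lem: core}
Let $\delta(C)$ be finite and let $\cB$ be optimal in a set $I\subseteq E[C]$. Then there is a finite $\cB$-closed $G\subseteq I$ such that
\[ \nu(O\cup G')-\nu(G')=\nu(O\cup G)-\nu(G) \]
for every finite $\cB$-closed $G'$ with $G\subseteq G'\subseteq I$ and every finite $O\subseteq E\setminus E[C]$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of the ends of the edges in $\delta(C)$, and let $T$ be a finite connected subgraph containing $Q$. A \emph{pattern} is a tuple $s=(Q_1,\dots,Q_k)$ of non-empty proper subsets of $Q$ with $k\leq|E(T)|$. A \emph{realization} of $s$ in a finite $G\subseteq I$ consists of sets $X_1,\dots,X_k\subseteq C$ and dicuts $B_1,\dots,B_m$ such that
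\begin{itemize}
\item $X_j\cap Q=Q_j\cap C$ and no edge of $E[C]$ leaves $X_j$,
\item the sets $\delta(X_j)\cap E[C]$ and $B_1,\dots,B_m$ are disjoint subsets of $G$.
\end{itemize}
Let $f_G(s)\leq 0$ be the largest value of $m-\nu(G)$ over all realizations, or $-\infty$ if there is none. If $G\subseteq G'$ are $\cB$-closed, then $\cB[G']\setminus\cB[G]$ consists of $\nu(G')-\nu(G)$ dicuts avoiding $G$. Adding them shows both $f_{G'}\geq f_G$ and the inequality ``$\geq$'' of the lemma. There are only finitely many patterns, so some finite $\cB$-closed $G$ maximizes $f_G(s)$ for all $s$ simultaneously.

To prove ``$\leq$'' for this $G$, take a largest packing in $O\cup G'$. It consists of dibonds. Consider a member $\delta(X)$ that meets both $O$ and $G'$, where no edge leaves $X$. If $X\cap Q$ were $\emptyset$ or $Q$, then $\delta(X)\cap E[C]$ would be a smaller dicut. Thus $X$ separates $Q$, and $\delta(X)$ meets $E(T)$. So the traces on $Q$ of these sets $X$ form a pattern $s$. The sets $X\cap C$ and the members inside $G'$ realize $s$ in $G'$. Replace this realization by a best one in $G$, keeping the sets $X\setminus C$ and the members inside $O$. As the traces on $Q$ are unchanged, we get a packing in $O\cup G$. Since $f_G(s)=f_{G'}(s)$, we have lost at most $\nu(G')-\nu(G)$ members.
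\end{proof}

\begin{corollary}\label{cor: cores}
Let $J\subseteq E$, and let $C_1,C_2,\dots$ be disjoint vertex sets with finite cuts such that each $I_i:=J\cap E[C_i]$ is solvable. Then there are finite sets $G_i\subseteq I_i$ such that $J$ is solvable whenever $L:=(J\setminus\bigcup_i I_i)\cup\bigcup_i G_i$ is.
\end{corollary}
\begin{proof}
Let $\cB_i$ be optimal in $I_i$, take $G_i$ from Lemma \ref{lem: core}, and let $\cB$ be optimal in $L$. Put $\cB^*:=\cB\cup\bigcup_i(\cB_i\setminus\cB_i[G_i])$. Every finite subset of $J$ lies in a set $K=K_0\cup G'_1\cup\dots\cup G'_n$, where $G_i'$ is a finite $\cB_i$-closed set between $G_i$ and $I_i$, and $K_0\subseteq L$ is a finite $\cB$-closed set containing $G_1,\dots,G_n$. Such a $K$ is $\cB^*$-closed. Applying Lemma \ref{lem: core} for $i=1,\dots,n$ in turn gives
\[ \nu(K)=\nu(K_0)+\sum_{i\leq n}\big(\nu(G_i')-\nu(G_i)\big)=|\cB^*[K]|.\qedhere \]
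\end{proof}

\begin{lemma}\label{lem: compact}
If $X_1\supseteq X_2\supseteq\cdots$ are non-empty shallow sets, then they have a common vertex.
\end{lemma}
\begin{proof}
Each $X_n$ has finitely many components, and these are shallow. By K\H{o}nig's lemma we may assume that the sets $X_n$ are connected. Fix a vertex $v$. By Observation \ref{obs: ray}, $\dist(v,X_n)$ is eventually equal to some $d$. If $d=0$, we are done. Otherwise, for large $n$, the vertices of $X_n$ at distance $d$ from $v$ are ends of edges in $\delta(X_n)$. So they form a decreasing sequence of finite non-empty sets.
\end{proof}

\begin{definition}
A \emph{pointed digraph} $(D,r)$ is a countable weakly connected digraph $D$ with a vertex $r$ such that all other vertices have finite degree.
\end{definition}

\begin{lemma}\label{lem: pointed}
Let $(D,r)$ be a pointed digraph without a metric ray in which every dicut has a finite side avoiding $r$. Then $E$ is solvable.
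\end{lemma}

\begin{claim}\label{clm: shallow}
Lemma \ref{lem: pointed} implies that $J\cap E[C]$ is solvable for every countable $J\subseteq E$ and every shallow $C$.
\end{claim}
\begin{proof}
Metric rays lift, so the image of $C$ in $D.(J\cup\delta(C))$ is shallow. We may therefore assume that $D$ is countable and prove that $E[C]$ is solvable. Call a shallow set $X$ \emph{bad} if $E[X]$ is not solvable, and suppose that $C$ is bad. Finite edge sets are solvable. Hence, by Corollary \ref{cor: cores}, every partition of a bad set into finitely many shallow sets has a bad class.

If every bad set had two disjoint bad subsets, we could build a binary tree of bad sets. By Lemma \ref{lem: compact} its branches would give uncountably many vertices. So, after shrinking $C$, we may assume that $C$ has no two disjoint bad subsets. Exhaust $E$ by finite sets $\delta(C)\subseteq E_1\subseteq E_2\subseteq\cdots$. Exactly one component $C_n\subseteq C$ of $D-E_n$ is bad, and $C_0:=C\supseteq C_1\supseteq\cdots$. The set $R:=\bigcap_nC_n$ is non-empty by Lemma \ref{lem: compact}. Call the components of $D-E_{n+1}$ in $C_n\setminus C_{n+1}$ $(n\geq0)$ the \emph{pieces}. They partition $C\setminus R$, and none of them is bad. Apply Corollary \ref{cor: cores} to $E[C]$ and the pieces. It suffices to show that the resulting set $L$ is solvable.

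Let $D'$ arise from $D.L$ by identifying the images of the vertices in $R$ to one vertex $r$. Every finite cut of $D$ has some $C_n$ on one side, so the dicuts of $D'$ are exactly the dicuts of $D$ in $L$. For each $n$, only finitely many edges of $L$ are incident with $V\setminus C_n$. Hence only finitely many components of $D-L$ meet $V\setminus C_n$, and every dicut of $D'$ has a finite side avoiding $r$. A component of $D-L$ that avoids $R$ lies either in one piece, or in the union of $V\setminus C$ and the finitely many pieces incident with $\delta(C)$. Thus it avoids some $C_n$, and its image has finite degree. So $(D',r)$ is pointed. All but finitely many vertices of $D'$ arise from connected subsets of $C$. Since metric rays lift, $D'$ has none, and Lemma \ref{lem: pointed} applies.
\end{proof}

\begin{claim}
Lemma \ref{lem: pointed} implies Theorem \ref{t: main}.
\end{claim}
\begin{proof}
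By Lemma \ref{lem: pair} we need to show that $E$ is solvable. Consider the hypergraph on $E$ formed by the dibonds. A union of optimal packings in its connected components is optimal in $E$, so it is enough to treat one component $J$. By Fact \ref{fact: TW}, $J=\{e_1,e_2,\dots\}$ is countable. Let $C_n$ be the shallow set given for $e_n$. The sets $C_n':=C_n\setminus\bigcup_{m<n}C_m$ are disjoint and shallow. By Claim \ref{clm: shallow} we can apply Corollary \ref{cor: cores} to them and $J$. The resulting set $L$ has only finitely many edges in each $E[C_n]$. Hence each $e_n$ is in only finitely many dibonds contained in $L$, and $L$ is solvable by Lemma \ref{lem: locfin}.
\end{proof}

It remains to prove Lemma \ref{lem: pointed}.

\subsection{Potentials and their splitting sets}\label{subsec: pot}
Let $(D,r)$ be a pointed digraph and $\boldsymbol{U}:=V-r$. A \emph{potential} is a function $\varphi\colon V\to\mathbb{Z}$ with $\varphi(r)=0$ such that $\boldsymbol{\nabla\varphi}(uv):=\varphi(v)-\varphi(u)\geq0$ for every edge $uv$. It is \emph{finite} if $\supp(\varphi)$ is finite, and \emph{admissible} if $\nabla\varphi\leq1$. An admissible potential satisfies $|\varphi(v)|\leq\dist(r,v)$. All these classes are closed under the pointwise maximum $\vee$ and minimum $\wedge$. We write $\boldsymbol{\varphi[B]}:=\varphi\cdot\chi_B$.

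A non-empty finite $X\subseteq U$ is a \emph{hill} if no edge leaves it and a \emph{pit} if no edge enters it. By connectivity it cannot be both. A \emph{representation} of a finite potential $\varphi$ writes $\varphi$ as a sum of terms $\chi_X$ with $X$ a hill and $-\chi_X$ with $X$ a pit, repetitions being allowed. We refer to the sets $X$ as the terms. Then $\nabla\varphi(e)$ is the number of terms with $e\in\delta(X)$. So if $\varphi$ is admissible, the dicuts $\delta(X)$ form a packing. The \emph{levels} of $\varphi$ are
\[ \varphi^k:=\chi_{\{\varphi\geq k\}}\quad(k\geq1),\qquad \varphi^k:=-\chi_{\{\varphi<k\}}\quad(k\leq0). \]
The non-zero levels form a representation. Let $\boldsymbol{\sigma(\varphi)}$ be the largest number of terms in a representation of $\varphi$, and call the representations attaining it \emph{longest}. Clearly
\begin{equation}\label{eq: superadd}
\sigma(\varphi+\psi)\geq\sigma(\varphi)+\sigma(\psi).
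\end{equation}

\begin{lemma}\label{lem: sigma}
Let $\varphi$ and $\psi$ be finite potentials.
\begin{enumerate}[label=(\alph*)]
\item\label{it: lam} $\varphi$ has a longest representation whose terms form a laminar family.
\item\label{it: lev} $\sigma(\varphi)=\sum_k\sigma(\varphi^k)$. In particular, $\sigma(\varphi)=\sigma(\varphi\vee0)+\sigma(\varphi\wedge0)$.
\item\label{it: super} $\sigma(\varphi)+\sigma(\psi)\leq\sigma(\varphi\vee\psi)+\sigma(\varphi\wedge\psi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it: lam} Choose a longest representation that minimizes $\sum|X|$ and then maximizes $\sum|X|^2$. Suppose that two terms $X,Y$ meet and neither contains the other. If they are of the same kind, replace them by $X\cap Y$ and $X\cup Y$. If $X$ is a hill and $Y$ is a pit, replace them by the hill $X\setminus Y$ and the pit $Y\setminus X$. In both cases we contradict the choice.

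\ref{it: lev} By \eqref{eq: superadd} only ``$\leq$'' needs a proof. Take a representation as in \ref{it: lam} and order its terms by inclusion, ordering equal sets arbitrarily. Let $s(X)$ be the sum of the signs of the terms strictly above $X$. Give a hill $X$ the label $s(X)+1$ and a pit $X$ the label $s(X)$. The terms containing a vertex $v$, read from the top, describe a walk on $\mathbb{Z}$ from $0$ to $\varphi(v)$. Those with label $k$ are its steps between $k-1$ and $k$. Hence the terms with label $k$ form a representation of $\varphi^k$.

\ref{it: super} Apart from zeros, the levels of $\varphi^k+\psi^k$ are $(\varphi\vee\psi)^k$ and $(\varphi\wedge\psi)^k$. So \eqref{eq: superadd} and \ref{it: lev} give the inequality for the $k$th levels, and we sum over $k$.
\end{proof}

\begin{definition}
A set $B\subseteq V$ \emph{splits} a finite admissible potential $\varphi$ if no edge joins $B\cap\supp(\varphi)$ to $\supp(\varphi)\setminus B$ and $\sigma(\varphi)=\sigma(\varphi[B])+\sigma(\varphi[V\setminus B])$.
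\end{definition}

\noindent We say that $\psi$ is \emph{between $0$ and $\varphi$} if $\varphi\wedge0\leq\psi\leq\varphi\vee0$.

\begin{lemma}\label{lem: split}
Let $\varphi$ and $\psi$ be finite admissible potentials.
\begin{enumerate}[label=(\alph*)]
\item\label{it: sign} $B$ splits $\varphi$ iff it splits both $\varphi\vee0$ and $\varphi\wedge0$.
\item\label{it: between} If $B$ splits $\varphi$ and $\psi$ is between $0$ and $\varphi$, then $B$ splits $\psi$.
\item\label{it: trans} If $B$ splits $\varphi$ and $B'$ splits $\varphi[B]$, then $B\cap B'$ splits $\varphi$.
\item\label{it: bool} The sets that split $\varphi$ are closed under finite unions and intersections.
\end{enumerate}
\end{lemma}
\begin{proof}
No edge joins a positive vertex of $\varphi$ to a negative one, so \ref{it: sign} follows from \eqref{eq: superadd} and Lemma \ref{lem: sigma}\ref{it: lev}. For \ref{it: between}, by \ref{it: sign} and symmetry we may assume $0\leq\psi\leq\varphi$. Let $\varphi_1,\psi_1$ be the restrictions to $B$ and $\varphi_2,\psi_2$ those to $V\setminus B$. Lemma \ref{lem: sigma}\ref{it: super} gives
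\[ \sigma(\psi)+\sigma(\varphi_1)\leq\sigma(\psi_1)+\sigma(\varphi_1+\psi_2),\qquad \sigma(\varphi_1+\psi_2)+\sigma(\varphi_2)\leq\sigma(\psi_2)+\sigma(\varphi). \]
Adding these yields $\sigma(\psi)\leq\sigma(\psi_1)+\sigma(\psi_2)$. Part \ref{it: trans} follows from \eqref{eq: superadd}. Since $\varphi[B]$ is between $0$ and $\varphi$, parts \ref{it: between} and \ref{it: trans} give closure under intersections. Closure under complements is obvious.
\end{proof}

An infinite potential describes finite dicuts only if it breaks into finite parts. This is built into the next definition.

\begin{definition}\label{def: solution}
A \emph{solution} of $(D,r)$ is an admissible potential $\pi$ together with finite sets $A_1\subseteq A_2\subseteq\cdots$ with union $U$ such that, writing $\pi_n:=\pi[A_n]$,
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} no edge joins $A_n$ to $\supp(\pi)\setminus A_n$;
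\item\label{S2} $A_n$ splits $\pi_m$ for every $m\geq n$;
\item\label{S3} $\sigma(\rho)\leq\sigma(\pi_n)$ for every admissible potential $\rho$ with $\supp(\rho)\subseteq A_n$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs: solution}
If $(D,r)$ has a solution and every dicut has a finite side avoiding $r$, then $E$ is solvable.
\end{observation}
\begin{proof}
Put $\pi_0:=0$ and take a longest representation of $\pi_n-\pi_{n-1}$ for each $n\geq1$. As $\pi$ is admissible, the cuts of all these terms form a packing. By \ref{S2}, the first $n$ representations together have $\sigma(\pi_n)$ terms. Suppose that an exchange improves the packing. Choose $n$ so large that the removed terms occur among these $\sigma(\pi_n)$ terms and $A_n$ contains the finite sides of all dicuts involved. The exchange then turns $\pi_n$ into a potential that violates \ref{S3}.
\end{proof}

For $W\subseteq U$, let $\boldsymbol{D_W}$ be the pointed digraph obtained by identifying $V\setminus W$ with $r$ and deleting loops. We call $W$ \emph{solved} if $D_W$ has a solution.

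\begin{lemma}\label{lem: step}
Let $S$ be a set of out-neighbours of $r$. If $U\setminus S$ is solved, then so is $U$.
\end{lemma}

\begin{claim}
Lemma \ref{lem: step} implies Lemma \ref{lem: pointed}.
\end{claim}
\begin{proof}
By reversing all edges and negating the potentials, we get Lemma \ref{lem: step} for in-neighbours as well. For $W\subseteq U$, let $W^\circ$ be the set of those vertices of $W$ that have no neighbour outside $W$. Let $S$ consist of the vertices of $W$ with an in-neighbour outside $W$. Applying the reversed lemma in $D_{W\setminus S}$ and then the lemma itself in $D_W$, we see that $W$ is solved if $W^\circ$ is.

Furthermore, $W$ is solved if all its components are. Indeed, the non-empty intersections of a hill or pit with the components are again hills or pits, so $\sigma$ is additive over the components. If the $i$th component has the solution $\pi^{(i)}$, $(A^{(i)}_n)_n$, then $\sum_i\pi^{(i)}$ and the sets $\bigcup_{i\leq n}A^{(i)}_n$ form a solution of $D_W$. In particular, $\emptyset$ is solved.

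Suppose that $U$ is not solved. Then it has an unsolved component $W_1$, and for each $n$ there is an unsolved component $W_{n+1}$ of $W_n^\circ$. Since $\dist(r,W_n)\geq n$, Observation \ref{obs: ray} gives a metric ray, a contradiction. So $U$ is solved, and we are done by Observation \ref{obs: solution}.
\end{proof}

\subsection{A maximal directed set}\label{subsec: directed}
We now prove Lemma \ref{lem: step}. Fix a solution $\pi$, $(A_n)$ of $D_{U\setminus S}$, and regard $\pi$ as a potential of $D$ that vanishes on $S$. Every potential of $D$ is non-negative on $S$, and no pit meets $S$. Hence the representations of a potential that vanishes on $S$ avoid $S$, and its value $\sigma$ is the same in $D$ and in $D_{U\setminus S}$.

Enumerate $S$. Add to $A_n$ those of the first $n$ elements of $S$ whose neighbours in $U\setminus S$ all lie in $A_n$. Now the sets $A_n$ exhaust $U$, the potentials $\pi_n$ are unchanged, and \ref{S1} and \ref{S2} hold in $D$. Property \ref{S3} holds for those $\rho$ that vanish on $S$, in particular for all $\rho\leq\pi_n$.

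Let $\boldsymbol{\cG}$ be the lattice of the finitely supported functions $g\colon V\to\mathbb{Z}$ for which $\pi+g$ is an admissible potential. If $\supp(g)\subseteq A_n$, then by \ref{S1} this is equivalent to $\pi_n+g$ being one, and we put
\[ \boldsymbol{\Gamma_n(g)}:=\sigma(\pi_n+g)-\sigma(\pi_n). \]
By \ref{S2} and \eqref{eq: superadd}, $\Gamma_n(g)$ is non-decreasing in $n$. It is also bounded. To see this, let $d$ be the number of edges incident with $\supp(g)$. From a longest representation of $\pi_n+g$, delete the at most $d$ terms whose cut contains such an edge. The remaining terms sum to a potential $\rho$ with $\nabla\rho\leq\nabla\pi_n$. Thus $\pi_n-\rho$ is a potential, and $\sigma(\rho)\leq\sigma(\pi_n)$ by \eqref{eq: superadd}. So $\Gamma_n(g)\leq d$.

We define the \emph{gain} of $g$ as $\boldsymbol{\Gamma(g)}:=\max_n\Gamma_n(g)$. By Lemma \ref{lem: sigma}\ref{it: super}, $\Gamma$ is supermodular on $\cG$. We have $\Gamma(0)=0$, and $\Gamma(g)\leq0$ whenever $g\leq0$. Supermodularity then gives
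\begin{equation}\label{eq: pos}
\Gamma(g)\leq\Gamma(g\vee0)\qquad\text{for every }g\in\cG.
\end{equation}

\begin{definition}
An element $g\geq0$ of $\cG$ is \emph{strict} if $\Gamma(h)<\Gamma(g)$ for all $h\in\cG$ with $0\leq h\leq g$ and $h\neq g$. The set of the strict elements is denoted by $\boldsymbol{\cD}$.
\end{definition}

\noindent Note that $0\in\cD$. Every $h\geq0$ in $\cG$ has a strict $g\leq h$ with $\Gamma(g)\geq\Gamma(h)$: take a minimal maximizer of $\Gamma$ between $0$ and $h$.

\begin{lemma}\label{lem: join}
Let $g\in\cD$ and $h\in\cG$. Then $\Gamma(g\vee h)\geq\Gamma(h)$. The inequality is strict if $h(v)<g(v)$ for some $v\in\supp(g)$.
\end{lemma}
\begin{proof}
Put $g':=(g\wedge h)\vee0$, so that $0\leq g'\leq g$. By supermodularity and \eqref{eq: pos},
\[ \Gamma(g\vee h)-\Gamma(h)\geq\Gamma(g)-\Gamma(g\wedge h)\geq\Gamma(g)-\Gamma(g'). \]
The right side is non-negative, and positive unless $g'=g$. If $v$ is as in the lemma, then $g'(v)<g(v)$.
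\end{proof}

\begin{corollary}
$\cD$ is closed under $\vee$. In particular, it is directed.
\end{corollary}
\begin{proof}
Let $g,g'\in\cD$, and let $0\leq h\leq g\vee g'$ with $h\neq g\vee g'$. Lemma \ref{lem: join} gives $\Gamma(h)\leq\Gamma(h\vee g)\leq\Gamma(g\vee g')$. The first inequality is strict if $h\not\geq g$, and the second is strict otherwise.
\end{proof}

Admissible potentials are bounded at each vertex, so the pointwise supremum $\boldsymbol{\gamma}$ of $\cD$ is finite everywhere. As $\cD$ is directed, there are $g_1\leq g_2\leq\cdots$ in $\cD$ that converge to $\gamma$ pointwise. Choose $n_1<n_2<\cdots$ with $\supp(g_j)\subseteq A_{n_j}$ and $\Gamma_{n_j}(g_j)=\Gamma(g_j)$. Let
\[ \boldsymbol{\varphi_j}:=\pi_{n_j}+g_j\qquad\text{and}\qquad\boldsymbol{\pi^*}:=\pi+\gamma. \]
On any finite set, $\varphi_j$ agrees with $\pi^*$ for large $j$. In particular, $\pi^*$ is an admissible potential. We show that it gives a solution of $(D,r)$.

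\begin{lemma}\label{lem: opt}
Let $g\in\cD$ and $h\in\cG$. If $g(v)=\gamma(v)$ whenever $h(v)\neq g(v)$, then $\Gamma(h)\leq\Gamma(g)$.
\end{lemma}
\begin{proof}
Take a strict $g'\leq g\vee h$ with $\Gamma(g')\geq\Gamma(g\vee h)$. Since also $g'\leq\gamma$, the assumption gives $g'\leq g$. Hence $\Gamma(h)\leq\Gamma(g\vee h)\leq\Gamma(g')\leq\Gamma(g)$.
\end{proof}

The next lemma says that once a raised vertex has reached its final height, nothing changes any more in the hills around it.

\begin{lemma}\label{lem: freeze}
Let $i\leq j$, and let the hill $Z$ be a term in a longest representation of $\varphi_j$. If $g_i(u)=g_j(u)>0$ for some $u\in Z$, then $g_i$ and $g_j$ agree on $Z$.
\end{lemma}
\begin{proof}
Put $h:=g_j-\chi_Z$. Passing from $\pi+g_j$ to $\pi+h$ lowers the gradient from $1$ to $0$ on $\delta(Z)$ and leaves it unchanged elsewhere, so $h\in\cG$. Deleting the term $Z$ shows $\sigma(\pi_{n_j}+h)\geq\sigma(\varphi_j)-1$. By \ref{S2} and \eqref{eq: superadd} it follows that $\Gamma(h)\geq\Gamma(g_j)-1$. Since $h(u)<g_i(u)$ and $u\in\supp(g_i)$, Lemma \ref{lem: join} gives
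\[ \Gamma(g_i\vee h)\geq\Gamma(h)+1\geq\Gamma(g_j). \]
But $0\leq g_i\vee h\leq g_j$ and $g_j$ is strict, so $g_i\vee h=g_j$. On $Z$ we have $h<g_j$, hence $g_i=g_j$ there.
\end{proof}

\begin{lemma}\label{lem: blocks}
Every $v\in\supp(\pi^*)$ lies in a finite set $B_v\subseteq\supp(\pi^*)$ that splits $\varphi_j$ for all large $j$.
\end{lemma}
\begin{proof}
Suppose first that $\pi^*(v)<0$, and choose $n$ with $v\in A_n$. As $g_j\geq0$, the potential $\varphi_j\wedge0$ is between $0$ and $\pi_{n_j}$. By \ref{S2} and Lemma \ref{lem: split}\ref{it: between}, $A_n$ splits it for large $j$. By Lemma \ref{lem: split}\ref{it: sign}, the set $B_v:=A_n\cap\{\pi^*<0\}$ is suitable.

Now let $\pi^*(v)>0$. The potentials $\varphi_j^+:=\varphi_j\vee0$ increase to $\pi^*\vee0$. We consider only those $j$ for which $\varphi_j^+(v)>0$. By Lemma \ref{lem: split}\ref{it: bool} there is a smallest set $P_j\ni v$ that splits $\varphi_j^+$, and $P_j\subseteq\supp(\varphi_j^+)$. By Lemma \ref{lem: split}\ref{it: between} the sets $P_j$ increase with $j$. It suffices to show that their union $P$ is finite, since then $B_v:=P$ is suitable.

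We claim that there is a $g\in\cD$ such that $g_j$ agrees with $g$ on $P_j$ for all large $j$. If $P$ avoids $\supp(\gamma)$, take $g:=0$. Otherwise choose $i$ and $u\in P_i$ with $g_i(u)=\gamma(u)>0$, and let $j\geq i$. Take a laminar longest representation of $\varphi^+_j$, and let $Z$ be its maximal term containing $v$. As $\varphi_j^+$ is admissible, an edge of $\delta(Z)$ is in the cut of no other term. Hence its end outside $Z$ is in no term, and its end inside $Z$ is in no term but $Z$. Since $\varphi_j^+\geq0$, it follows that $Z$ is a hill. It also follows that $Z$ splits $\varphi_j^+$, because the terms inside $Z$ sum to $\varphi_j^+[Z]$. Thus $u\in P_j\subseteq Z$. By Lemma \ref{lem: sigma}\ref{it: lev}, our representation extends to a longest one of $\varphi_j$. Lemma \ref{lem: freeze} now shows that $g:=g_i$ is as claimed.

Choose $n$ with $\supp(g)\cup\{v\}\subseteq A_n$ and $\Gamma_n(g)=\Gamma(g)$. Let $j$ be large and $\psi:=\pi_{n_j}+g$. By \ref{S2},
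\[ \sigma(\psi)=\sigma(\pi_{n_j})+\Gamma(g)=\sigma(\pi_n+g)+\sigma(\pi_{n_j}-\pi_n). \]
Together with \ref{S1}, this says that $A_n$ splits $\psi$. By the claim, $\varphi_j^+[P_j]=\psi[P_j]$, and this potential is between $0$ and $\psi$. So $A_n$ splits it. By Lemma \ref{lem: split}\ref{it: trans}, $A_n\cap P_j$ splits $\varphi_j^+$, and the minimality of $P_j$ gives $P_j\subseteq A_n$. Since $n$ does not depend on $j$, the set $P$ is finite.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: step}]
Exhaust $U$ by finite sets $K_1\subseteq K_2\subseteq\cdots$, and put
\[ A_n^*:=K_n\cup\bigcup\{B_v:\ v\in(K_n\cup N(K_n))\cap\supp(\pi^*)\}. \]
These sets are finite and increasing. We check Definition \ref{def: solution} for $\pi^*$ and $(A_n^*)$.

By Lemma \ref{lem: blocks}, no edge joins a set $B_v$ to the rest of $\supp(\pi^*)$. This gives \ref{S1}. For large $j$, the set $A_n^*\cap\supp(\varphi_j)$ is a finite union of sets $B_v$, so $A_n^*$ splits $\varphi_j$ by Lemma \ref{lem: split}\ref{it: bool}. Given $m\geq n$, we have $\pi^*[A_m^*]=\varphi_j[A_m^*]$ for large $j$. Hence \ref{S2} follows from Lemma \ref{lem: split}\ref{it: between}.

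For \ref{S3}, write $A:=A_n^*$, and let $\rho$ be admissible with $\supp(\rho)\subseteq A$. Take $j$ so large that $A\subseteq A_{n_j}$, the set $A$ splits $\varphi_j$, and on $A\cup N(A)$ we have $g_j=\gamma$ and $\varphi_j=\pi^*$. No edge joins $A$ to $\supp(\varphi_j)\setminus A$, so $\rho+\varphi_j[V\setminus A]$ is admissible. Write it as $\pi_{n_j}+h$. Then $h\in\cG$, and $h$ differs from $g_j$ only on $A$. By \eqref{eq: superadd} and Lemma \ref{lem: opt},
\begin{align*}
\sigma(\rho)+\sigma(\varphi_j[V\setminus A])&\leq\sigma(\pi_{n_j})+\Gamma(h)\leq\sigma(\pi_{n_j})+\Gamma(g_j)\\
&=\sigma(\varphi_j)=\sigma(\pi^*[A])+\sigma(\varphi_j[V\setminus A]).
\end{align*}
Thus $\sigma(\rho)\leq\sigma(\pi^*[A])$. This proves Lemma \ref{lem: step}, and with it Lemma \ref{lem: pointed} and Theorem \ref{t: main}.
\end{proof}

\end{document}
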